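# Small Transversals of Longest Paths in Graphs with an Excluded Minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gallai asked whether some vertex of a connected graph lies on all of its longest paths. The answer is positive for graphs without a $K_4$ minor, and negative for graphs without a $K_5$ minor. We prove that excluding any fixed minor still forces a very small set of vertices that meets all longest paths. If a connected graph has no $K_t$ minor and its longest paths have length $L\ge 2$, then $O_t(\log^3 L)$ vertices suffice. The same holds for the longest cycles of a 2-connected graph. The bounds previously available for an arbitrary excluded minor were polynomial.

## 1 Introduction

Any two longest paths of a connected graph intersect. In 1966 Gallai [12] asked whether all of them pass through one vertex, and Walther [20] answered with a planar counterexample. This leads to the study of $\operatorname{lpt}(G)$, the least size of a vertex set that meets every longest path of $G$. The analogous number for longest cycles is denoted by $\operatorname{lct}(G)$. It was long unknown whether these numbers are bounded for connected and 2-connected graphs, respectively. Recently Wang and Zhao [21] constructed such graphs on $n$ vertices for which both are $\Omega(\log n)$.

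For some classes Gallai's question does have a positive answer. Our starting point is the following theorem of Ehrenmüller, Fernandes and Heise, published jointly with Chen, Shan, Yang and Yates.

**Theorem 1** ([9, 6]). *If $G$ is connected and has no $K_4$ minor, then $\operatorname{lpt}(G)=1$.*

By Walther's example, one vertex is not enough when $K_4$ is replaced with $K_t$ for $t\ge5$. Rautenbach and Sereni [18] bounded $\operatorname{lpt}(G)$ by the treewidth plus one, and Cerioli et al. [5] lowered this to the treewidth. With the separator theorem of Alon, Seymour and Thomas [1], this gives $O_t(\sqrt n)$ for $K_t$-minor-free graphs. That order of magnitude is now known for all graphs.

**Theorem 2** (Norin, Steiner, Thomassé and Wollan [17]). *If $G$ is connected, has $n\ge2$ vertices, and its longest paths have length $L$, then $\operatorname{lpt}(G)\le\min\{\sqrt{8n},\,33L^{5/9}\}$.*

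See also [4] for later work on bounds in terms of $L$. For chordal graphs, Long, Milans and Wigal [13] obtained a polylogarithmic bound by repeatedly halving a region that traps all remaining longest paths.

In this paper we extend Theorem 1 to every excluded minor, with polylogarithmically many vertices in place of one. We prove that
$$\operatorname{lpt}(G)\le c_t\log^3 L$$
for every connected $K_t$-minor-free graph with $L\ge 2$, and that the same bound holds for $\operatorname{lct}(G)$ if $G$ is 2-connected. The bound does not depend on the treewidth.

The paper is organized as follows. Section 2 contains definitions and three auxiliary lemmas. In Section 3 we prove the main theorem. We surround vertices by nested cycles, find one such nest that all longest paths must enter, and then cut it in halves until nothing is left. Section 4 discusses what remains open.

## 2 Preliminaries and definitions

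All graphs are finite. The graph $G$ is simple, while auxiliary graphs may have loops and parallel edges. We write $|P|$ for the number of edges of a path or cycle $P$, and $L$ for the length of a longest path in $G$. Logarithms are to base 2 unless a base is given. A subgraph *avoids* a set $X$ if it has no vertex in $X$.

Following [17], a path is *locally longest* if no path with the same endpoints is longer. A family of paths is *intersecting* if any two members share a vertex. A *transversal* is a vertex set that meets every member.

**Proposition 3** (Mader [15]). *For every $t$ there is an integer $\mu$ such that every simple $K_t$-minor-free graph on $n$ vertices has at most $\mu n$ edges.*

We use standard facts on surfaces [16]. The graph $K_{3,2g+3}$ cannot be drawn in a surface of Euler genus $g$. A simple closed curve separates a surface if and only if it is null-homologous modulo 2. The *radial graph* of a cellularly embedded graph has a vertex for each vertex and each face, and an edge for each corner of a face. It is drawn in the same surface.

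A *separation* of $G$ is a pair $(A_1,A_2)$ of vertex sets with $G[A_1]\cup G[A_2]=G$. Its order is $|A_1\cap A_2|$. A *tangle* of order $\theta$ contains one of $(A_1,A_2)$ and $(A_2,A_1)$ for each separation of order less than $\theta$, in such a way that $G$ is not the union of the subgraphs induced by three first sides. We need the structure theorem of Robertson and Seymour [19, (3.1)] in the form of [7, Theorem 1].

**Theorem 4.** *For every $t\ge5$ there are $\theta,\alpha,g$ with the following property. Let $G$ be $K_t$-minor-free and let $\mathcal T$ be a tangle of order at least $\theta$. Then there is a set $A$ of at most $\alpha$ vertices such that $G-A$ is an edge-disjoint union $G_0\cup G_1\cup\dots\cup G_n$. The graphs $G_1,\dots,G_n$, called vortices, meet each other only in $G_0$. With $\Omega_i=V(G_0\cap G_i)$, the following hold.*

1. *$G_0$ is drawn in a surface of Euler genus at most $g$. There are closed discs $D_1,\dots,D_n$ with disjoint interiors such that the drawing meets $D_i$ exactly in $\Omega_i$, on its boundary.*
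2. *Each vortex is small or large. A small vortex has $|\Omega_i|\le3$. There are at most $\alpha$ large vortices, and they are pairwise disjoint. Each has a path decomposition $(V_1,\dots,V_m)$ with $w_j\in V_j$ and $|V_j\cap V_{j+1}|\le\alpha$, where $w_1,\dots,w_m$ lists $\Omega_i$ in order around $D_i$.*
3. *If $(A_1,A_2)\in\mathcal T$ and $A\subseteq A_1\cap A_2$, then $A_2\setminus A$ is not contained in a vortex.*

Next we introduce the notation for our proofs. Let $v$ be a vertex of a connected graph. A *nest* around $v$ is a sequence $Z_1,\dots,Z_r$ of disjoint cycles avoiding $v$ such that every path from $v$ to $Z_{j+1}$ meets $Z_j$. Let $I_j$ be the vertex set of the component that contains $v$ after $V(Z_j)$ is deleted. The *ball* $B_j$ consists of $Z_j$ and all edges with an endpoint in $I_j$. Thus $V(B_j)=I_j\cup V(Z_j)\subseteq I_{j+1}$.

For a vertex set $X$, an *$X$-sector* is a component $S$ of $B_r-X$ such that each $S\cap Z_j$ is connected or empty. For example, $B_r$ is an $\varnothing$-sector. For $a\le b<r$, the *zone* $S[a,b]$ is the subgraph induced by $(V(S)\cap V(B_b))\setminus I_a$. A path avoiding $X$ can leave this zone only from a vertex of $Z_a$ or $Z_b$. Zones with disjoint index intervals are disjoint.

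A connected subgraph *crosses* $S[a,b]$ if it avoids $X$ and has both a vertex in $V(S)\cap I_a$ and a vertex outside $B_b$. It then meets $S\cap Z_j$ for all $a\le j\le b$.

We close the section with three lemmas. The first is a local form, with a weaker constant, of a theorem of Bondy and Locke [3]. See [14] for a related statement.

**Lemma 5.** *Let $P$ be a path from $a$ to $b$ in a graph with three internally disjoint paths from $a$ to $b$. For every set $E$ of edges of $P$, some cycle contains at least $2|E|/9$ edges of $E$.*

*Proof.* Choose the three paths $R_1,R_2,R_3$ with as few edges outside $P$ as possible, and let $R$ be their union. A *gap* is a nontrivial subpath of $P$ that has both endpoints, but no inner vertex and no edge, in $R$. No gap ends at $a$ or $b$, since it could replace the beginning or the end of some $R_i$. Number the gaps along $P$. At least a third of $E$ lies in $R$, in the odd gaps, or in the even gaps. In the first case two of the $R_i$ form the required cycle.

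Otherwise keep only the gaps of the relevant parity. They are disjoint, and their endpoints lie in distinct components of $P\cap R$. Hence there is an edge outside $P$ between any two of these endpoints on the same $R_i$.

Take any nonempty set of these gaps, and let $x_i$ be their first endpoint on $R_i$, if there is one. We claim that one of these gaps joins two of the $x_i$. If not, the gap at $x_i$ leads to a vertex $y_i$ that lies after $x_{\pi(i)}$ on some $R_{\pi(i)}$. For each $i$ on a cycle of $\pi$, follow $R_i$ to $x_i$, then the gap, and then $R_{\pi(i)}$ from $y_i$. This gives three internally disjoint paths with fewer edges outside $P$, a contradiction.

By the claim, the gaps can be listed so that their endpoints appear on every $R_i$ in the order of the list. Move two tokens from $a$ to $b$ along two of the $R_i$, treating the gaps in this order. A token traverses a gap whenever exactly one of the two paths joined by that gap carries a token. The two routes form a cycle. At each gap, every $R_i$ is free for exactly one of the three initial choices. So each gap lies on two of the three cycles, and one cycle contains two thirds of the edges of $E$ in the gaps. $\square$

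The second lemma is Eppstein's tree–cotree argument [10]; see also [8].

**Lemma 6.** *Let $F$ be a rooted spanning tree of a graph of Euler genus at most $g$. Consider a family of connected vertex sets, any two of which have connected union. Then some $2g+3$ paths of $F$ starting at the root together meet all these sets.*

*Proof.* We may assume that the graph triangulates a surface of Euler genus at most $g$. Choose a spanning tree $F^*$ of the dual that crosses no edge of $F$. By Euler's formula, at most $g$ edges are neither in $F$ nor crossed by $F^*$. Assign to each triangle the union of the root paths of its three corners and of the endpoints of these leftover edges.

This is a tree decomposition over $F^*$. Indeed, if a vertex $u$ is not in every bag, then no leftover edge meets the subtree below $u$. Walking around this subtree, we visit all triangles whose bag contains $u$ and use only edges of $F^*$. By the Helly property of subtrees, one bag meets all the given sets. $\square$

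The last lemma concerns paths that cannot be rerouted. Let $H\subseteq G$ be the union of one or two disjoint paths, and let $Z\subseteq G$ be the union of at most $k$ disjoint paths. Fix $p$ disjoint subpaths of $H$, called *strands*, whose union contains $H\cap Z$.

A *rung* is a nontrivial subpath of $Z$ that has both endpoints, but no inner vertex and no edge, in $H$. A *transition* is a subpath of a strand that joins different components of $Z$ and has no inner vertex in $Z$.

**Lemma 7.** *Let $G$ be $K_t$-minor-free, and suppose the following.*

* *(a) Two strands on different paths of $H$ are never joined by two disjoint rungs.*
* *(b) If a path of $H$ is replaced with a path in $H\cup Z$ that has the same endpoints, keeps its edges outside the strands, and avoids the other path, then no edge outside $Z$ with an endpoint in $Z$ is lost.*

*Then there are at most $3k+24\mu p$ transitions.*

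*Proof.* Call the components of $H\cap Z$ *visits*. The graph whose vertices are the visits and whose edges are the rungs is a union of at most $k$ paths. A *square* consists of two rungs between the same two strands that have no visit in common. Its *sides* are the two subpaths of the strands between the endpoints of the rungs.

By (b), no replacement can drop a part of a strand that joins two different visits. This has three consequences.

1. No rung has both endpoints on one strand, since it would be a shortcut.
2. The rungs of a square are nested along $H$. By (a) the square lies on one path of $H$. If the endpoints of its rungs alternated, we could replace the sides with the rungs.
3. Two squares with pairwise disjoint sides cannot have their sides alternate along a path. Otherwise delete the four sides, leaving pieces $H_1,\dots,H_5$ in this order. The four rungs join them into a path in the order $H_1,H_4,H_3,H_2,H_5$.

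By Proposition 3, at most $\mu p$ pairs of strands are joined by rungs. By 2, the rungs between strands $P$ and $P'$ can be listed as $e_1,\dots,e_m$ so that their visits move weakly forward on $P$ and weakly backward on $P'$. A visit lies on at most two rungs, so $e_i$ and $e_{i+2}$ have no visit in common.

Call $e_5,\dots,e_{m-4}$ *central*, and let $J(P,P')$ be the interval of visits on $P$ that they span. If this interval is nonempty, there are squares between $P$ and $P'$ strictly before it and strictly after it.

For $P'\ne P''$, the intervals $J(P,P')$ and $J(P,P'')$ are disjoint. Suppose they share a visit. Take a square towards $P'$ before that visit and a square towards $P''$ after it, or the other way round. For one of these two choices the sides alternate, contrary to 3.

Delete the at most $8\mu p$ rungs that are not central. The graph on the visits falls into at most $k+8\mu p$ components, which we call *chains*. By the previous paragraph, each nontrivial chain alternates between two strands $P$ and $P'$.

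No visit $w$ of another nontrivial chain lies between two visits of this chain on $P$. Otherwise $w$ lies between two visits that have central rungs to a common visit $x$ of $P'$. Then $w\in J(P,P')$, so a central rung at $w$ leads to $P'$. By monotonicity it ends at $x$, which would lie on three rungs.

A transition leads from a visit $u$ to the next visit $w$ of its strand, and these belong to different chains. So either $w$ is a trivial chain, or $u$ is the last visit of its chain on this strand. Each chain accounts for at most three transitions. $\square$

## 3 Intersection of longest paths in $K_t$-minor-free graphs

We proceed in four steps. Lemma 8 provides nests that can be cut into sectors by few vertices. Lemmas 9–11 show how to reroute a path within logarithmically many cycles of a nest. Lemma 12 finds a ball that all remaining paths enter. Finally, Lemma 13 passes from a sector to one of its halves.

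Throughout, $G$ is $K_t$-minor-free, $t\ge5$ and $L\ge2$. We fix an intersecting family $\mathcal F$ of locally longest paths in $G$, and call its elements *members*.

**Lemma 8.** *There is a constant $c$, depending only on $t$, with the following property. Let $r\ge1$, and suppose that $\mathcal F$ has no transversal of size at most $cr$. Then there are a set $X_0$ of at most $cr$ vertices, a component $G'$ of $G-X_0$, and a 2-connected block $G^*$ of $G'$ that meets every member avoiding $X_0$. Moreover, every vertex $v$ of $G^*$ has a nest $Z_1,\dots,Z_r$ in $G'$ whose cycles lie in $G^*$, such that the following hold.*

* *(N1) There is a set $X_v$ of at most $cr$ vertices such that every member avoiding $X_0\cup X_v$ has a vertex outside $B_r$.*
* *(N2) Certain vertices of $Z_r$ are designated as ports. Each port $z$ has a set $Y_z$ of at most $cr$ vertices with $Y_z\cap V(Z_r)=\{z\}$. If $X$ is a union of sets $Y_z$, then every component of $B_r-X$ is an $X$-sector.*
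* *(N3) For every connected subgraph of $Z_r$ without ports, the members that avoid $X_0$ and meet this subgraph have a transversal of size at most three.*

*Proof.* All vertex sets constructed below have size $O_t(r)$. We take $c$ large enough that members avoiding them always exist.

*The embedded graph.* Enlarge $\theta$ in Theorem 4 so that $\theta>3\alpha+3$. Consider the separations $(A_1,A_2)$ of order less than $\theta$ for which $A_2\setminus A_1$ contains a member. They form a tangle, because members intersect and some member avoids any three separators. Apply Theorem 4 to this tangle.

Call the vertices of $G_0$ *nodes*. A *flap* is a component of $G_i-\Omega_i$ for a small vortex $G_i$. By part 3 of the theorem, no flap contains a member.

We extend $G_0$ to an embedded graph $\Gamma$. In the disc of a small vortex $G_i$, join two nodes by an edge if $G_i$ has a path between them with no inner vertex in $\Omega_i$. If three edges are drawn, they bound a face, which we call a *small triangle*. In the disc of a large vortex, draw the path $w_1\dots w_m$ along the boundary of one face. We call this path a *rim*.

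The *trace* of a vertex $u$ of a large vortex is the set of all $w_j$ with $u\in V_j$. Any other node is its own trace, and a vertex of a flap has empty trace. The trace of a subgraph is the union of the traces of its vertices. A connected subgraph of $G-A$ that is not inside a flap has a connected trace in $\Gamma$.

For a rim node $y=w_j$, let $\sigma(y)$ consist of $w_j$ and the vertices that $V_j$ shares with its neighbouring bags. For other nodes let $\sigma(y)=\{y\}$. Thus $|\sigma(y)|\le2\alpha+1$. The set $V_j\setminus\sigma(w_j)$ is a union of components of $G-A-\sigma(w_j)$. Part 3 of Theorem 4 therefore gives:

(T) A connected subgraph of $G-A-\sigma(y)$ whose trace contains $y$ lies in a large vortex and contains no member.

*Removing short nonseparating curves.* Put $h=\alpha4^g$ and $\rho=r+2h+1$. For a set $U$ of nodes, initially empty, let $X_0=A\cup\bigcup_{y\in U}\sigma(y)$. The members avoiding $X_0$ lie in one component $G'$ of $G-X_0$. By (T), the trace of $G'$ lies in one component $\Gamma'$ of $\Gamma-U$. Embed $\Gamma'$ cellularly by pasting a disc on each facial walk.

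If the radial graph of $\Gamma'$ has a nonseparating cycle of length at most $4\rho$, add the nodes of a shortest one to $U$ and repeat. Each round lowers the Euler genus, so there are at most $g$ rounds.

Two nodes of the chosen cycle that lie on a common face are at distance two along the cycle. Otherwise the shortcut through that face would give two shorter closed walks, one of which is not null-homologous. Hence a round deletes at most three nodes from each remaining piece of a rim. In the end, the rim nodes of $\Gamma'$ lie on at most $h$ paths, each running along a face.

By the Helly property in the block tree, some block $G^*$ of $G'$ meets all members avoiding $X_0$. It has more than two vertices, so it is 2-connected.

*Locating the members.* Fix $v\in V(G^*)$. Let $y$ be a node in the trace of $v$, or a neighbour in $G'$ of the flap containing $v$. The *level* of a node is half its distance from $y$ in the radial graph. Let $F$ be a breadth-first search tree of the radial graph rooted at $y$.

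Every closed radial walk within distance $2\rho$ of $y$ is a sum of fundamental cycles of length at most $4\rho$. It is therefore null-homologous.

Let $T$ be the union of $\Gamma'$ and its radial graph. Delete from $T$ the vertices at radial distance at most $2\rho$ from $y$, and call the remaining components *deep*. In $T$, contract each deep component and attach it as a leaf to the rest of $F$. By Lemma 6, there are $O_t(r)$ nodes and at most $2g+3$ deep components that together meet the trace of every member avoiding $X_0$.

Any two deep components are joined by at most $(2g+2)\rho+1$ disjoint paths of $\Gamma'$. Otherwise $2g+3$ of these paths have the same minimum level $\ell$, with $1\le\ell\le\rho$. Their interiors, the two components, and the set of vertices at radial distance less than $2\ell$ from $y$ then form a $K_{3,2g+3}$ minor of $T$.

By Menger's theorem, $O_t(r)$ further nodes separate the selected deep components from each other in $\Gamma'$. Let $X_v$ be the union of the sets $\sigma(u)$ over all nodes $u$ chosen in these two ways. Any two members have connected union. So by (T) there is one deep component $\Delta$ that meets the trace of every member avoiding $X_0\cup X_v$.

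*The cycles.* Fix a level $\ell$ with $2\le\ell\le\rho$, and consider the faces all of whose nodes have level at least $\ell$. In the subgraph of the dual induced by these faces, let $O_\ell$ be the component containing the faces of $\Delta$. The faces having a node of smaller level induce a connected subgraph of the dual. Hence the edges on the boundary of $O_\ell$ form a minimal cut of the dual.

Each boundary edge has both endpoints at level $\ell$, and every node is incident with an even number of them. So they contain a cycle. This cycle is homotopic to a closed radial walk within distance $2\rho$ of $y$, and thus separates the surface. By minimality it is the entire boundary of $O_\ell$. Its *inner side* contains $y$. Its *outer side* contains $\Delta$ and the cycles of higher levels.

If the cycle uses two edges of a small triangle, that triangle belongs to $O_\ell$. It cannot use all three, since $O_\ell$ contains the faces at a node of $\Delta$. Replace the two edges with the third, which moves the triangle to the inner side.

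At most $2h$ levels contain a rim node. Choose $r$ other levels among $2,\dots,\rho$. In their cycles, replace each edge drawn in a small disc with a corresponding path of the vortex. If a cycle uses two edges of one disc, these paths are internally disjoint, since otherwise the disc would contain a triangle. Different cycles use different discs. We obtain disjoint cycles $Z_1,\dots,Z_r$ of $G-X_0$, and we use the same names for the corresponding curves.

The trace of $G'$ meets both sides of each curve, so the cycles lie in $G'$. They avoid $v$, and also its flap if it has one. The trace of $I_j$ is connected, contains $y$ and avoids the nodes of $Z_j$, so it lies on the inner side of $Z_j$. Hence the cycles form a nest, and (N1) holds.

Suppose that $Z_j\not\subseteq G^*$. Then one vertex $x$ of $G^*$ meets all paths from $Z_j$ to $G^*$, and $G^*-x$ lies in $I_j$. A member avoiding $X_0\cup X_v\cup\{x\}$ meets $G^*-x$ and leaves $I_j$, which is impossible. So all the cycles lie in $G^*$.

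*The cuts.* The ports are the nodes of $Z_r$. A connected subgraph of $Z_r$ without ports lies in a flap, which gives (N3).

For a port $z$, let $F_z$ be its root path in $F$, and let $Y_z$ be the union of the sets $\sigma(u)$ over the nodes $u$ of $F_z$. The path $F_z$ has one node at each level up to that of $z$. So $Y_z$ has exactly one vertex on each $Z_j$.

Let $Y_z$ and $Y_{z'}$ meet $Z_j$ in distinct nodes $u$ and $u'$. For (N2) it suffices to show that no path $P$ of $B_r-(Y_z\cup Y_{z'})$ joins two different components of $Z_j-\{u,u'\}$. Close the path of $F$ between $z$ and $z'$ by an arc running along the outer side of $Z_r$. The resulting simple closed curve $N$ is null-homologous. It meets $Z_j$ only at $u$ and $u'$, and crosses it there. Thus the two open arcs of $Z_j$ lie on different sides of $N$.

By (T), the trace of such a path $P$ avoids $F_z\cup F_{z'}$. The walk in $\Gamma'$ that follows $P$ uses no edge on the outer side of $Z_r$. Indeed, an edge of this walk with both endpoints on $Z_r$ either belongs to $Z_r$ or lies on a small triangle with a node in $I_r$. So the walk avoids $N$. This is a contradiction if both components contain a node, since we may then take the endpoints of $P$ to be nodes.

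A component without nodes is the interior of the path that replaces an edge $uu'$. Then $P$ leaves its flap through a third node $w$, and $uu'w$ is a small triangle on the inner side of $Z_r$. A root path through this face would contain $w$, so $N$ avoids the face. Hence $w$ lies on the same side of $N$ as the edge $uu'$, and we reach the same contradiction. $\square$

From now on, nests are taken in $G'$. Put
$$\kappa=24\mu+3,\qquad \lambda=1+\frac1\kappa,\qquad \beta=\Big\lceil1+\sum_{i\ge1}(2i+2)\lambda^{-i}\Big\rceil,\qquad M=40\beta+1,$$
$$s=\lceil\log_\lambda 2L\rceil,\qquad d=2s+(2\beta+2)^2+3,\qquad D=(2M+2)d .$$
The numbers in the first line depend only on $t$, and those in the second are $O_t(\log L)$.

Let $S$ be an $X$-sector. A *band* is a zone $S[a,a+d-1]$. A *slab* is a zone $S[a,b]$ with $b=a+D-1$, and its *middle* is $S[a+d,b-d]$. So the middle contains $2M$ disjoint bands. A *$j$-passage* is a path in $S$ from $Z_j$ to $Z_{j+1}$ with no inner vertex on these two cycles.

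Gahlawat, Rathod and Zehavi [11] showed that logarithmically many concentric cycles suffice to reroute a cycle through prescribed terminals in a planar graph; see [2] for an extension. The next lemma follows the same principle, and in addition merges a cycle into a path.

**Lemma 9.** *Let $W=S[a,a+d-1]$ be a band and let $C$ be a path avoiding $X$.*

* *(i) Some path with the same endpoints and the same edges outside $W$ as $C$ has at most $\beta$ $(a+s)$-passages.*
* *(ii) If $Q$ is a cycle disjoint from $C$ and both cross $W$, then some path with the same endpoints as $C$ contains all edges of $C\cup Q$ outside $W$.*

*Proof.* For (i), start with $C$. For (ii), start with $C$ and $Q-e$, where $e$ is an edge of $Q$ outside $W$. For each index $j$ of the band, take a spanning path of $S\cap Z_j$, possibly empty, and call it a *layer*. Replace the given paths with disjoint paths having the same endpoints and the same edges outside $W$. Do this with as few edges outside the layers as possible, and let $H$ be the union of the new paths.

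In case (ii), suppose that two disjoint paths in $W$, internally disjoint from $H$, join a subpath of the first path to a subpath of the second, both subpaths lying in $W$. Add these two paths and $e$, and delete the two segments between their endpoints. This gives the required path. So assume that no such pair exists.

Let $n_j$ be the number of $j$-passages in $H$. For $a\le i<i'\le a+d-2$, let $Z$ be the union of the layers with indices $i+1,\dots,i'$. As strands take the maximal subpaths of $H$ in $S[i,i'+1]$ that meet $Z$. A strand that is not an entire path of $H$ contains an $i$-passage or an $i'$-passage. So there are at most $n_i+n_{i'}+2$ strands.

Condition (a) of Lemma 7 holds by our assumption. Condition (b) holds by minimality, since an edge outside $Z$ with an endpoint in $Z$ lies in no layer. Hence
$$\sum_{i<j<i'}n_j\le\kappa\,(n_i+n_{i'}+2+i'-i).$$

Fix $j$ with $a+s\le j\le a+d-s-2$, and put $N_k=\sum_{|i-j|<k}n_i$. For $1\le k\le s$, the inequality gives $\lambda N_k\le N_{k+1}+2k+2$. Passages are edge-disjoint, so $N_{s+1}\le2L$. Therefore
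$$n_j=N_1\le\lambda^{-s}N_{s+1}+\sum_{k=1}^s(2k+2)\lambda^{-k}\le\beta .$$
This proves (i).

For (ii), take $i=a+s$ and $i'=a+d-s-2$. There are at most $2\beta+2$ strands and more than $(2\beta+2)^2$ layers in $Z$. Both paths of $H$ still cross $W$, so each of these layers contains a rung between them. Two such rungs join the same two strands, contrary to our assumption. $\square$

The next two lemmas compare the length of a path in the middle of a slab with the lengths of cycles, in opposite directions.

**Lemma 10.** *Let $W=S[a,b]$ be a slab that contains three disjoint paths from $Z_a$ to $Z_b$. Let $C$ be a path that avoids $X$, has no endpoint in $W$, and has $w>0$ edges in the middle of $W$. Then $W$ has a 2-connected subgraph that crosses the middle and contains a cycle of length at least $w/(9\beta)$.*

*Proof.* Apply Lemma 9(i) to the first band of $W$ and then to the last. We obtain a path $C'$ with the same endpoints and the same edges in the middle as $C$. With $p=a+s$ and $q=b-d+s+2$, it has at most $\beta$ $p$-passages and at most $\beta$ $(q-1)$-passages.

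Each of the $w$ edges lies on a subpath of $C'$ in $S[p,q]$ that has both endpoints, but no inner vertex, on $Z_p\cup Z_q$. Every such subpath that meets the middle contains one of the passages just counted. So one of them, say $P$, contains at least $w/(2\beta)$ of the $w$ edges.

If both endpoints of $P$ lie on the same cycle, close $P$ within $S\cap Z_p$ or $S\cap Z_q$. Otherwise contract these two connected subgraphs, apply Lemma 5, and undo the contractions. In both cases we get a cycle $Q\subseteq W$ containing at least $w/(9\beta)$ of the $w$ edges.

Let $U$ be the set of vertices of $S[a+1,b-1]$ that lie on $C'$ or on one of the three given paths. From each $u\in U$ there are two paths in $W$ to $Z_a\cup Z_b$ that share only $u$. Each of them meets two different cycles of the nest.

Now delete any vertex $x$ from $W$. The graphs $S\cap Z_j$, for $a\le j\le b$, that avoid $x$ lie in one component, because one of the three given paths avoids $x$. Every vertex of $U\setminus\{x\}$ is still joined to one of these graphs. So no vertex separates two vertices of $U$, and $U$ lies in one block of $W$. This block crosses the middle. It contains an edge of $Q$, and hence all of $Q$. $\square$

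**Lemma 11.** *Let $C$ be a locally longest path and let $H$ be a 2-connected subgraph disjoint from $C$. Suppose that both cross the middle $S[a,b]$ of a slab, and that all vertices of $H$ in $B_b$ lie in $S$. If $C$ has $w$ edges in $S[a,b]$, then every cycle of $H$ has length at most $w/(10\beta)$.*

*Proof.* Let $Q_0$ be a cycle of $H$, and put $m=a+Md-1$. By 2-connectivity, for every vertex $u$ of $H$ and every set of edges of $Q_0$, some cycle of $H$ through $u$ contains at least half of these edges.

If at least half of the edges of $Q_0$ have an endpoint outside $B_m$, apply this to those edges and a vertex in $I_a$. Otherwise apply it to the other edges and a vertex outside $B_b$. We obtain a cycle $Q$ with $|Q|\ge|Q_0|/4$ that crosses $S[a,m]$ or $S[m+1,b]$.

So $Q$ and $C$ both cross $M$ disjoint bands. One of these contains at most $(w+|Q|)/M$ edges of $C\cup Q$. Lemma 9(ii) gives a path with the endpoints of $C$ and length at least $|C|+|Q|-(w+|Q|)/M$. Since $C$ is locally longest, $|Q|\le w/(M-1)$. Thus $|Q_0|\le w/(10\beta)$. $\square$

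For the next two lemmas, put $R=3D+2$ and assume the conclusion of Lemma 8 with $r\ge R+2$. We write $B_j(v)$ for the balls of the nest around $v$.

**Lemma 12.** *There is a vertex $x$ of $G^*$ such that every member avoiding $X_0$ meets $B_{R+1}(x)$.*

*Proof.* Suppose not. Each graph $B_j(v)\cap G^*$ is 2-connected, since $G^*$ is 2-connected and contains $Z_j$. Let $\gamma(v)$ be the greatest length of a cycle of $G^*$ with all vertices in $B_R(v)$. Choose $x$ with $\gamma(x)$ maximum and, subject to this, with as many vertices of $G^*$ in $B_R(x)$ as possible.

Some member $C$ avoids $X_0$ and $B_{R+1}(x)$. Let $H$ be the block of $G^*-V(C)$ that contains $B_{R+1}(x)\cap G^*$. It has a cycle of length $\gamma(x)$.

Since $C$ meets $G^*$, some vertex $v$ of $H$ is incident with an edge of $G^*$ outside $H$. Then $C$ meets $B_1(v)$. Otherwise $B_1(v)\cap G^*$ would be a 2-connected subgraph of $G^*-V(C)$ that contains this edge and also an edge of $H$.

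The path $C$ has a vertex outside $B_R(v)$, since otherwise every member would meet this ball. So does $H$. Otherwise $\gamma(v)\ge\gamma(x)$, and $B_R(v)$ contains more vertices of $G^*$ than $B_R(x)$ does.

Thus $C$ and $H$ cross $S[2,R-1]$, where $S=B_r(v)$. This zone contains three disjoint slabs, and one of them contains no endpoint of $C$. Let $w>0$ be the number of edges of $C$ in the middle of that slab. Three disjoint paths run across the slab, one in $C$ and two in $H$.

The subgraph given by Lemma 10 is 2-connected and has two vertices in $G^*$, so it lies in $G^*$. Hence $\gamma(x)\ge\gamma(v)\ge w/(9\beta)$. But Lemma 11 gives $\gamma(x)\le w/(10\beta)$, a contradiction. $\square$

We now work in the nest around this vertex $x$.

**Lemma 13.** *Let $X$ be a union of sets from (N2), let $S$ be an $X$-sector, let $z$ be a port in $S$, and let $a+5D\le r$. Let $\mathcal F'$ be a nonempty set of members that avoid $X_0\cup X_x\cup X\cup Y_z$ and meet $V(S)\cap I_a$. Then there are a component $S'$ of $S-Y_z$ and a set $Y$ of at most two vertices such that every member of $\mathcal F'$ avoiding $Y$ meets $V(S')\cap I_{a+5D}$.*

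*Proof.* By (N1), a member of $\mathcal F'$ can meet only those components of $S-Y_z$ that reach $Z_r$. There are at most two of these, because $(S\cap Z_r)-z$ has at most two components. If there is only one, we are done. So call them $S_1$ and $S_2$. They are $(X\cup Y_z)$-sectors.

Suppose that at most two vertices meet all paths of $S_1$ from $Z_a$ to $Z_r$. Then we take these vertices as $Y$ and put $S'=S_2$. By symmetry and Menger's theorem, we may assume that each $S_i$ has three disjoint paths from $Z_a$ to $Z_r$.

Suppose that neither $S_1$ nor $S_2$ works with $Y=\varnothing$. Then for $i=1,2$ some $C_i\in\mathcal F'$ avoids $V(S_{3-i})\cap I_{a+5D}$, and therefore meets $V(S_i)\cap I_a$.

The zone $S[a,a+5D-1]$ contains five disjoint slabs. Choose one that contains no endpoint of $C_1$ or $C_2$. Both paths cross its middle. Let $w_i>0$ be the number of edges of $C_i$ in the middle, and note that all these edges lie in $S_i$. By symmetry, assume $w_1\ge w_2$.

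Apply Lemma 10 to $C_1$ and the corresponding slab of $S_1$. We obtain a 2-connected subgraph $H$ that crosses the middle and has a cycle of length at least $w_1/(9\beta)$. Its vertices lie in $V(S_1)\cap I_{a+5D}$, so it is disjoint from $C_2$. Lemma 11, applied to $C_2$ and $H$ in the sector $S$, gives
$$\frac{w_1}{9\beta}\le\frac{w_2}{10\beta},$$
a contradiction. $\square$

**Theorem 14.** *For every $t$ there is a constant $c_t$ with the following property. If $G$ is $K_t$-minor-free and its longest paths have length $L\ge2$, then every intersecting family of locally longest paths of $G$ has a transversal of size at most $c_t\log^3L$. In particular:*

* *if $G$ is connected, then $\operatorname{lpt}(G)\le c_t\log^3L$;*
* *if $G$ is 2-connected, then $\operatorname{lct}(G)\le c_t\log^3L$.*

*Proof.* We may assume $t\ge5$. Put $k=\lfloor\log L\rfloor+2$ and $r=R+2+5Dk$, so that $r=O_t(\log^2L)$. If the family has a transversal of size at most $cr$, we are done. Otherwise apply Lemmas 8 and 12.

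Start the transversal with $X_0\cup X_x$. At every stage, consider only the members that it does not yet meet. Initially all of them meet $V(S)\cap I_a$, where $S=B_r(x)$ and $a=R+2$.

While $S$ contains a port, choose a port $z$ in $S$. Take an arbitrary one in the first round, and a median port of the path $S\cap Z_r$ afterwards. Add $Y_z$ to the transversal, and stop if no member remains. Otherwise apply Lemma 13, add $Y$, and replace $S$ with $S'$ and $a$ with $a+5D$.

After the first round $S$ has at most $L$ ports, and each later round at least halves this number. So after at most $k$ rounds $S$ has no port. By (N1), every remaining member meets $S\cap Z_r$. By (N3), three more vertices complete the transversal. Its size is at most
$$2cr+k(cr+2)+3=O_t(\log^3L).$$

The longest paths of a connected graph form an intersecting family of locally longest paths. Any two longest cycles of a 2-connected graph also intersect, and deleting an edge from a longest cycle leaves a locally longest path on the same vertices. This gives the two particular cases. $\square$

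## 4 Related results and open questions

The natural full extension of Theorem 1 would be a bound on $\operatorname{lpt}(G)$ that depends on $t$ alone. Together with the examples of Wang and Zhao [21], it would show that $\operatorname{lpt}$ is bounded on the connected graphs of a minor-closed class exactly when the class omits some graph. We have neither proved nor disproved this. In particular, for $t=4$ Theorem 14 does not recover the value 1 of Theorem 1.

The three logarithmic factors have separate causes. A band needs logarithmically many cycles, because the inequality in Lemma 9 allows the number of passages to grow exponentially from cycle to cycle. Each of the logarithmically many rounds moves outward by a bounded number of bands, which determines the size of a cut. Finally, the cuts of all rounds stay in the transversal. A constant bound by this method would have to remove all three losses.

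Our constant $c_t$ comes from the structure theorem, and we have not tried to control it. It would be interesting to make it polynomial in $t$. One may also ask whether a polylogarithmic bound holds for all connected graphs, which the lower bound of [21] does not rule out.
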